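# A short proof of local well-posedness for the NLS hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams proved that the higher equations of the NLS hierarchy are locally well-posed in almost critical Fourier–Lebesgue spaces and in modulation spaces. We give one elementary proof of both theorems in their full range, including the endpoint regularities. Dispersion enters through a single one-variable change of variables. The rest of the nonlinear estimate is Hölder's inequality and geometric series.

## 1. Introduction

Fix $j\ge2$ and put $d=2j$. We consider, for $x\in\mathbb R$,

$$i\partial_tu+(-1)^{j+1}\partial_x^{d}u=F(u),\qquad u(0)=u_0, \tag{1}$$

where $F$ is a linear combination of monomials

$$\prod_{k=1}^n\partial_x^{\alpha_k}u^{\epsilon_k},\qquad n\text{ odd},\quad 3\le n\le d+1,\quad \sum_k\alpha_k=d+1-n. \tag{2}$$

Here $u^+=u$ and $u^-=\bar u$. The signs $\epsilon_k$ are $(+,-,+)$ if $n=3$ and arbitrary if $n\ge5$. This class contains the $j$th equation of the focusing and of the defocusing NLS hierarchy.

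### Known results

Adams [1, Theorems 3.1 and 3.3] proved local well-posedness, with analytic dependence on the data, in the following spaces.

* **(A)** The Fourier–Lebesgue space $\hat H^s_r$, with norm $\|\langle\xi\rangle^s\hat u_0\|_{L^{r'}}$, for $1<r\le2$ and $s\ge (j-1)/r'$.
* **(B)** The same space for $1<r\le 2$ and $s>-1/r'$, if $F$ has no cubic terms.
* **(C)** The modulation space $M^s_{2,q}$, for $2\le q<\infty$ and $s=(j-1)/2$.

He states (A) and (B) for alternating signs and sketches the extension to general signs. He also shows that, for this class of equations, uniformly continuous dependence can fail below the regularities in (A) and (C). We do not revisit those counterexamples or his global corollary.

Earlier, Grünrock treated the cubic NLS [8] and the mKdV hierarchy [9] in Fourier–Lebesgue spaces. The case $j=2$ in $H^s$, $s\ge1/2$, is due to Huo–Jia [11] and Hirayama–Ikeda–Tanaka [10]. Later work builds on Adams's estimates [2] or concerns high regularity with nonzero boundary conditions [13]. I know of no other proof of (A)–(C).

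The proof in [1] uses two families of Bourgain spaces, local smoothing and maximal function estimates, bilinear estimates and their duals, a Fefferman–Stein inequality, and a trilinear estimate based on the Hardy–Littlewood–Sobolev inequality. These feed into five separate multilinear propositions, followed by multilinear complex interpolation.

### Statement

For $2\le p\le q<\infty$ and $s\in\mathbb R$, let $B$ be the space of functions of $\xi$ with norm

$$\|f\|_B=\Big(\sum_{l\in\mathbb Z}\|\langle\xi\rangle^sf\|_{L^p([l,l+1))}^q\Big)^{1/q}.$$

Let $\mathcal B=\{u_0:\hat u_0\in B\}$. For $p=q=r'$ this is $\hat H^s_r$. For $p=2$ it is $M^s_{2,q}$, by Plancherel's theorem. Chen, Guo and Huang [4] used this common scale for mKdV.

For $0<T\le1$, let $A_T$ be the space of functions

$$w(t)=\int_{\mathbb R} e^{it\tau}g(\tau)\,d\tau\quad(|t|\le T),\qquad g\in L^1(\mathbb R;B),$$

normed by the infimum of $\|g\|_{L^1(\mathbb R;B)}$ over all such representations. It is a Banach space, being a quotient of $L^1(\mathbb R;B)$ by a closed subspace, and it embeds in $C([-T,T];B)$. Restriction to a shorter interval does not increase the norm.

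The *profile* of $u$ is $w(t,\xi)=e^{it\xi^d}\hat u(t,\xi)$. Let $X_T\subset C([-T,T];\mathcal B)$ be the space of $u$ with profile in $A_T$, normed accordingly.

As usual, the nonlinearity is extended to rough functions by continuity. Let $P_\Lambda$ be the projection to frequencies $|\xi|\le\Lambda$. We call $u\in X_T$ a *solution* of (1) if

$$w(t)=\hat u_0-i\lim_{\Lambda\to\infty}\int_0^te^{it'\xi^d}\,\widehat{F(P_\Lambda u)}(t')\,dt'. \tag{3}$$

We will show that this limit exists in $A_T$ for every $u\in X_T$. Consequently $F(P_\Lambda u)$ converges in distributions, and a solution satisfies (1) with this limit as $F(u)$.

**Theorem 1.** *Let $2\le p\le q<\infty$. Suppose that, for each degree $n$ occurring in $F$,*

$$s\ge\frac{j-1}{p}\quad\text{if }n=3,\qquad\qquad s>\frac1{n-1}\Big(\frac1p-\frac nq\Big)\quad\text{if }n\ge5. \tag{4}$$

*Then for every $R>0$ there is $T>0$ such that (1) has a unique solution $u\in X_T$ whenever $\|\hat u_0\|_B<R$. The map $u_0\mapsto u$ is real analytic from this ball into $X_T$, and hence into $C([-T,T];\mathcal B)$.*

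For $p=q=r'$, the second condition in (4) reads $s>-1/r'$. This gives (A) and (B). For $p=2$ we obtain (C), and also the lower regularities stated in [1, Remark 3.4] for equations without cubic terms.

### What is new

The main contribution is the proof. It handles (A)–(C) together, uses none of the tools from [1] listed above, and assumes only textbook analysis. It needs no interpolation, no duality, and no lower bound for the resonance function. The range $2<p<q$ of Theorem 1 appears to be new.

Several ingredients have well-known antecedents.

* Estimating multilinear operators on level sets of the resonance function is the approach of Kwon–Oh–Yoon [12] and Correia–Oliveira–Silva [6]. The latter use Schur's test, following Tao [14]. See also [5] for nonlinearities of high degree.
* Lemma 3(a) is the usual computation behind bilinear Strichartz estimates. Splitting an integral by Hölder's inequality, as in Lemma 4, also occurs in [1, 8].
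* Superposing modulated free waves is the standard transfer argument in Bourgain's method [3]. A Duhamel kernel like the one in Section 2 is used in [7].

Throughout, implicit constants depend only on $j,p,q,s$ and $F$.

## 2. Reduction to one time-independent estimate

Fix a monomial (2). For $\boldsymbol\xi=(\xi_1,\dots,\xi_n)\in\mathbb R^n$, put

$$\xi_0=\sum_{k=1}^n\epsilon_k\xi_k,\qquad \Phi=\xi_0^d-\sum_{k=1}^n\epsilon_k\xi_k^d,\qquad \rho=\max(1,|\xi_1|,\dots,|\xi_n|).$$

We call $\xi_1,\dots,\xi_n$ the inputs and $\xi_0$ the output. Let $\Gamma(\xi_0)$ be the hyperplane on which the output has a given value. We equip it with Lebesgue measure in any $n-1$ of the inputs; the choice does not matter.

For measurable $E\subset\mathbb R^n$ and functions $f_1,\dots,f_n$, define

$$S_E(\xi_0)=\int_{\Gamma(\xi_0)}\mathbf 1_E\,\rho^{\,d+1-n}\prod_{k=1}^n|f_k(\xi_k)|.$$

**Proposition 2.** *Assume (4), and let $\Omega(\lambda)=\{|\Phi-\lambda|\le1\}$. There is $\delta\in(0,1)$ such that, for all $\lambda\in\mathbb R$,*

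$$\|S_{\Omega(\lambda)}\|_B\lesssim\langle\lambda\rangle^{-\delta}\prod_{k=1}^n\|f_k\|_B .$$

We prove this in Sections 3 and 4.

**Proof of Theorem 1, given Proposition 2.** For profiles with bounded frequency support, the contribution of the monomial to (3) is $\mathcal D(w,\dots,w)$, where

$$\mathcal D(w_1,\dots,w_n)(t,\xi_0)=\int_0^t\int_{\Gamma(\xi_0)}e^{it'\Phi}\,m(\boldsymbol\xi)\prod_kw_k^{\epsilon_k}(t',\xi_k)\,dt'$$

and $|m|\lesssim\rho^{d+1-n}$. We claim that

$$\|\mathcal D(w_1,\dots,w_n)\|_{A_T}\lesssim T^{\delta/2}\prod_k\|w_k\|_{A_T}. \tag{5}$$

Choose a Schwartz function $\psi$ with $\int e^{it\tau}\psi(\tau)\,d\tau=1$ for $|t|\le1$. For $|t|\le T$ and $\mu\in\mathbb R$,

$$\int_0^te^{it'\mu}dt'=\int e^{it\tau}K(\tau,\mu)\,d\tau,\qquad K(\tau,\mu)=T\,\frac{\psi(T\tau-T\mu)-\psi(T\tau)}{i\mu},$$

with $K$ extended continuously to $\mu=0$. Using the mean value theorem when $T|\mu|\le1$, we find

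$$|K(\tau,\mu)|\lesssim H(\tau,\mu):=\frac{T^2}{\langle T\mu\rangle}\Big(\frac1{\langle T\tau\rangle^{2}}+\frac1{\langle T(\tau-\mu)\rangle^{2}}\Big).$$

Since $T\le1$, moving $\mu$ by at most $1$ changes $H$ by a bounded factor.

First let $w_k=e^{it\tau_k}f_k$, and put $\sigma=\sum\epsilon_k\tau_k$. Then $\mathcal D(w_1,\dots,w_n)(t)=\int e^{it\tau}G(\tau)\,d\tau$, where

$$G(\tau,\xi_0)=\int_{\Gamma(\xi_0)}K(\tau,\Phi+\sigma)\,m\prod_kf_k^{\epsilon_k}(\xi_k).$$

The sets $\Omega(\lambda)$, $\lambda\in\mathbb Z$, cover $\mathbb R^n$. Proposition 2 therefore gives

$$\|G(\tau)\|_B\lesssim\sum_{\lambda\in\mathbb Z}H(\tau,\lambda+\sigma)\langle\lambda\rangle^{-\delta}\prod_k\|f_k\|_B. \tag{6}$$

Integrate in $\tau$ and apply Hölder's inequality with $\langle\lambda\rangle^{-\delta}\in\ell^{2/\delta}$. Uniformly in $\sigma$,

$$\|G\|_{L^1(\mathbb R;B)}\lesssim\sum_{\lambda\in\mathbb Z}\frac{T\langle\lambda\rangle^{-\delta}}{\langle T(\lambda+\sigma)\rangle}\prod_k\|f_k\|_B\lesssim T^{\delta/2}\prod_k\|f_k\|_B.$$

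For general $w_k=\int e^{it\tau_k}g_k(\tau_k)\,d\tau_k$, apply this with $f_k=g_k(\tau_k)$ and integrate in $\tau_1,\dots,\tau_n$. Fubini's theorem applies because the $g_k$ may be truncated to a bounded frequency interval. This proves (5).

Since $p,q<\infty$, dominated convergence gives $\mathbf 1_{[-\Lambda,\Lambda]}w\to w$ for every $w\in A_T$. So $\mathcal D$ extends to a real-multilinear map on $A_T$ satisfying (5), and the limit in (3) exists. Equation (3) becomes

$$w=\hat u_0+\mathcal P(w),$$

where $\mathcal P$ is a continuous real polynomial on $A_T$. On any fixed ball, $\mathcal P$ and its derivative are $O(T^{\delta/2})$.

The constant function $\hat u_0$ has $A_T$ norm at most $\|\psi\|_1R$. For small $T$, the right side is thus a contraction of the closed ball of radius $2\|\psi\|_1R$. At the fixed point, $I-\mathcal P'(w)$ is invertible, so the analytic implicit function theorem gives analytic dependence on $u_0$.

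Finally, suppose two solutions in $X_T$ agree at a time $t_0\in(-T,T)$. The translated solution $u(t_0+\cdot)$ has profile $e^{-it_0\xi^d}w(t_0+t)$. Its $A_{T'}$ norm is at most $\|w\|_{A_T}$ for $T'\le T-|t_0|$. By (5) with $T'$ small, the two solutions agree near $t_0$. Continuity and connectedness now give uniqueness in all of $X_T$. ∎

## 3. Three lemmas

The first lemma is the only place where dispersion is used.

**Lemma 3.** *Let $e_1,e_2,e_3\in\{\pm1\}$, $N\ge1$ and $L>0$. The following bounds hold uniformly in $a,a'\in\mathbb R$.*

*(a) On the line $e_1x+e_2y=a$, the set where*

$$|e_1x^d+e_2y^d-a'|\le1,\qquad |x-y|\gtrsim L,\qquad\max(|x|,|y|)\gtrsim N$$

*has length $\lesssim (N^{d-2}L)^{-1}$.*

*(b) On the plane $e_1x+e_2y+e_3z=a$, the set where*

$$|e_1x^d+e_2y^d+e_3z^d-a'|\le1,\qquad\max(|x|,|y|,|z|)\sim N$$

*has area $\lesssim N^{2-d}\log(2N)$.*

**Proof.** (a) On the line, $Q=e_1x^d+e_2y^d$ is a polynomial in $x$ of degree at most $d$, and

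$$|Q'(x)|=d\,|x^{d-1}-y^{d-1}|\gtrsim|x-y|\max(|x|,|y|)^{d-2}.$$

The inequality holds because $d-1$ is odd, so the homogeneous polynomial $(x^{d-1}-y^{d-1})/(x-y)$ is positive away from the origin. Splitting into at most $d$ intervals of monotonicity gives $\int_{|Q-a'|\le1}|Q'|\,dx\le2d$. This proves (a).

(b) By symmetry, assume $|x|\sim N$ and $|x-z|\le|x-y|$. The sum $h=e_1+e_2+e_3$ is odd, hence nonzero. So if $|x-y|\le2L$, then $x,y,z$ all equal $a/h+O(L)$.

It follows that the part $|x-y|\le N^{-d}$ has area $O(N^{-2d})$. On a part $L\le|x-y|\le2L$, fix $z$, apply (a), and integrate over an interval of length $O(L)$ in $z$. The area is $O(N^{2-d})$. Only $O(\log(2N))$ dyadic values of $L$ are needed. ∎

From now on fix $\lambda$, and for $N=1,2,4,\dots$ put

$$\Omega_N=\Omega(\lambda)\cap\{N\le\rho<2N\}.$$

The second lemma is a form of Schur's test.

**Lemma 4.** *Let $E\subset\Omega_N$ and $1\le\nu\le n-2$. Write $\xi'=(\xi_1,\dots,\xi_\nu)$ and $\xi''=(\xi_{\nu+1},\dots,\xi_n)$. Suppose that*

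* *$|\xi_k-\xi_0|\lesssim L$ on $E$ for $1\le k\le\nu$;*
* *for fixed $\xi_0$ and $\xi'$, the section of $E$ has $(n-\nu-1)$-dimensional measure at most $D_1$;*
* *for fixed $\xi''$, we have $\int\mathbf 1_E\,\langle\xi_0\rangle^{sp}\,d\xi'\le D_2$.*

*Then*

$$\|\langle\cdot\rangle^sS_E\|_p\lesssim N^{d+1-n}L^{\nu(1-2/p)}D_1^{1/p'}D_2^{1/p}\prod_k\|f_k\|_p.$$

**Proof.** Put $U(\xi')=\prod_{k\le\nu}|f_k(\xi_k)|$ and $V(\xi'')=\prod_{k>\nu}|f_k(\xi_k)|$. By Hölder's inequality,

$$S_E(\xi_0)\lesssim N^{d+1-n}\Big(\int_{\Gamma(\xi_0)}\mathbf 1_EU^{p'}\Big)^{1/p'}\Big(\int_{\Gamma(\xi_0)}\mathbf 1_EV^{p}\Big)^{1/p}.$$

For fixed $\xi_0$, the variable $\xi'$ lies in a cube of side $O(L)$. Since $p'\le p$, the factor containing $U$ is $\lesssim D_1^{1/p'}L^{\nu(1-2/p)}\|U\|_p$. For the other factor,

$$\int\langle\xi_0\rangle^{sp}\int_{\Gamma(\xi_0)}\mathbf 1_EV^p\,d\xi_0=\int_E\langle\xi_0\rangle^{sp}V^p\,d\xi'\,d\xi''\le D_2\|V\|_p^p.\qquad∎$$

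To pass between $L^p$ and $B$ we use two immediate consequences of $p\le q$:

$$\|f\|_B\le\|\langle\cdot\rangle^sf\|_p,\qquad\qquad\|f\mathbf 1_J\|_p\lesssim N^{-s}\ell^{\frac1p-\frac1q}\|f\mathbf 1_J\|_B. \tag{7}$$

The second holds whenever $J\subset\{\langle\xi\rangle\sim N\}$ is covered by $O(\ell)$ unit intervals. Note also that both cases of (4) imply

$$s+\frac1q>\frac1{n-1}\Big(\frac1p-\frac1q\Big),\qquad\text{and in particular}\quad sp>-1. \tag{8}$$

**Lemma 5.** *Suppose that the sets $E_N\subset\Omega_N$ satisfy, for all $f_1,\dots,f_n$,*

$$\|\langle\cdot\rangle^sS_{E_N}\|_p\lesssim N^{s-\frac{n-1}p}\log(2N)\prod_k\|f_k\|_p. \tag{9}$$

*Then $\sum_N\|S_{E_N}\|_B\lesssim\langle\lambda\rangle^{-\delta}\prod_k\|f_k\|_B$ for some $\delta>0$ independent of $\lambda$.*

**Proof.** By (8), we can choose $\eta$ with

$$\frac1{n-1}\Big(\frac1p-\frac1q\Big)<\eta<\min\Big(\frac1p,\ s+\frac1q\Big).$$

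Applying (7) on dyadic annuli, and summing for the second bound, gives

$$\|f\|_{L^p(\langle\xi\rangle\sim N)}\lesssim N^{\frac1p-\frac1q-s}\|f\|_B,\qquad\|f\|_{L^p(|\xi|<2N)}\lesssim N^{\frac1p-\eta}\|f\|_B.$$

On $\Omega_N$, every input satisfies $|\xi_k|<2N$, and at least one satisfies $\langle\xi_k\rangle\sim N$. Use the first bound for that input and the second for the others, and sum over the $n$ choices. Then (9) yields

$$\|S_{E_N}\|_B\lesssim N^{\frac1p-\frac1q-(n-1)\eta}\log(2N)\prod_k\|f_k\|_B.$$

The exponent of $N$ is negative. Since $|\Phi|\lesssim N^d$ on $\Omega_N$, only $N\gtrsim\langle\lambda\rangle^{1/d}$ contribute. Summing over these $N$ proves the lemma. ∎

## 4. Proof of Proposition 2

### Degree at least five

By Lemma 5, it suffices to prove (9) for $E_N=\Omega_N$. For $N=1$ all variables are bounded, and Lemma 4 applies with $L,D_1,D_2\lesssim1$. So let $N\ge2$, and put $c=1/(4n)$.

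We claim that at each point of $\Omega_N$ the inputs can be relabelled so that

$$|\xi_3|\ge c\rho,\qquad\text{and either}\quad|\xi_0|\ge c\rho\quad\text{or}\quad|\xi_1-\xi_2|\ge c\rho. \tag{10}$$

Start with a labelling in which $|\xi_n|=\rho$. If $|\xi_0|\ge c\rho$, or if two of the other inputs differ by at least $c\rho$, let $\xi_n$ play the role of $\xi_3$. Otherwise put $h=\epsilon_1+\dots+\epsilon_{n-1}$. Then

$$|\epsilon_n\xi_n+h\xi_1|\le|\xi_0|+\sum_{1<k<n}|\xi_k-\xi_1|\le\rho/4.$$

Thus $h\ne0$. As $h$ is even, we have $2\le|h|<n$, and so $3c\rho\le|\xi_1|\le5\rho/8$. Hence $|\xi_n-\xi_1|\ge c\rho$ and $|\xi_2|\ge c\rho$. This is (10) after relabelling.

The signs are arbitrary, so it is enough to treat the set $E\subset\Omega_N$ where (10) holds. We apply Lemma 4 with $\nu=2$ and $L=N$.

For $D_1$, the variables $\xi_0,\xi_1,\xi_2$ are fixed. Apply Lemma 3(b) to $(\xi_3,\xi_4,\xi_5)$, and integrate the remaining $n-5$ inputs over $[-2N,2N]$. This gives

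$$D_1\lesssim N^{n-3-d}\log(2N).$$

For $D_2$, the variables $\xi_3,\dots,\xi_n$ are fixed.

* Where $|\xi_0|\ge c\rho$, the weight $\langle\xi_0\rangle^{sp}$ is comparable to $N^{sp}$, and Lemma 3(b) applies to $(\xi_0,\xi_1,\xi_2)$.
* Where $|\xi_1-\xi_2|\ge c\rho$, use $(\xi_0,\xi_1)$ as coordinates and apply Lemma 3(a) to $(\xi_1,\xi_2)$ for each $\xi_0$. Since $sp>-1$, this part contributes $\lesssim N^{1-d}\int_{|\xi_0|\le2nN}\langle\xi_0\rangle^{sp}d\xi_0\lesssim N^{sp+2-d}$.

Therefore

$$D_2\lesssim N^{sp+2-d}\log(2N).$$

Lemma 4 now gives one factor $\log(2N)$ and the power of $N$ with exponent

$$(d+1-n)+2\Big(1-\frac2p\Big)+\frac{n-3-d}{p'}+\frac{sp+2-d}p=s-\frac{n-1}p.$$

This is (9).

### Degree three

Here $\xi_0=\xi_1-\xi_2+\xi_3$ and $2s\ge(d-2)/p$. Put

$$x=\xi_0-\xi_1=\xi_3-\xi_2,\qquad y=\xi_0-\xi_3=\xi_1-\xi_2.$$

By the symmetry between the first and third inputs, it suffices to treat the region $|y|\le|x|$. Up to a null set, this region is the union of the sets

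$$E_{N,L}=\Omega_N\cap\{|y|\le|x|,\ L\le|x|<2L\},\qquad L\in2^{\mathbb Z},\quad L<4N.$$

On $E_{N,L}$ the four frequencies lie within $4L$ of one another. Put $M=N^{d-2}L^2$. The identity

$$\Phi=d(d-1)\int_0^x\!\!\int_0^y(\xi_2+v+v')^{d-2}\,dv'\,dv$$

shows that $|\Phi|\lesssim M$ there. Hence

$$E_{N,L}\ne\emptyset\quad\Longrightarrow\quad\langle\lambda\rangle\lesssim1+M. \tag{11}$$

We apply Lemma 4 with $\nu=1$. Consider the two pairs $(\xi_0,\xi_1)$ and $(\xi_2,\xi_3)$. If one pair is fixed, the other moves on a segment of length $O(L)$.

Each pair has separation $|x|\ge L$. Each is also a translate of the other by $\pm y$, with $|y|\le|x|$. So for $N\ge2$ each pair has an entry of modulus at least $N/3$, and Lemma 3(a) bounds the length of either section by $O(L/M)$. For $N=1$ we have $M\lesssim1$. Since $s\ge0$, in all cases

$$D_1\lesssim\frac L{1+M},\qquad D_2\lesssim N^{sp}\frac L{1+M}.$$

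Lemma 4 gives

$$\|\langle\cdot\rangle^sS_{E_{N,L}}\|_p\lesssim N^sL^{-2/p}\frac M{1+M}\prod_{k=1}^3\|f_k\|_p. \tag{12}$$

For each $N$ there are $O(1)$ values $L\ge N/16$. For these, (12) implies (9), and Lemma 5 applies.

It remains to sum over $L<N/16$. In this range all four frequencies lie in

$$Z_N=\{\xi:\ N/2\le\langle\xi\rangle\le4N\}.$$

Partition $\mathbb R$ into intervals $I$ of length $\ell=\max(1,L)$ with integer endpoints. If $\xi_0\in I$, all inputs lie in $I^*=Z_N\cap9I$, where $9I$ is the concentric dilate. By (12) and (7),

$$\|\mathbf 1_IS_{E_{N,L}}\|_B\lesssim N^{-2s}L^{-2/p}\ell^{3/p}\frac M{1+M}\prod_{k=1}^3\|f_k\mathbf 1_{I^*}\|_B.$$

The assumption on $s$ gives $N^{-2s}L^{-2/p}\le M^{-1/p}$. Since $d\ge4$ and $L\le N$, we also have $\ell^4\le1+M$. The coefficient is therefore at most

$$M^{1-\frac1p}(1+M)^{\frac3{4p}-1}\le\gamma(M):=\min\big(M^{1/2},\,M^{-1/(4p)}\big).$$

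The sets $I^*$ have bounded overlap, so taking the $\ell^q$ norm over $I$ yields

$$\|S_{E_{N,L}}\|_B\lesssim\gamma(M)\,\|f_1\mathbf 1_{Z_N}\|_B\|f_2\|_B\|f_3\|_B.$$

For fixed $N$, the values of $M$ form a geometric progression. By (11),

$$\Big\|\sum_{L<N/16}S_{E_{N,L}}\Big\|_B\lesssim\langle\lambda\rangle^{-1/(4p)}\|f_1\mathbf 1_{Z_N}\|_B\|f_2\|_B\|f_3\|_B.$$

The function on the left is supported in $Z_N$, and each unit interval meets only $O(1)$ of the sets $Z_N$. Taking the $\ell^q$ norm over $N$ completes the proof of Proposition 2, and with it the proof of Theorem 1. ∎

## 5. Comparison with Adams's construction

**The solutions are the same.** For a profile $w=\int e^{it\tau}g(\tau)\,d\tau$, the Bourgain norms used in [1] are equivalent to

$$\big\|\,\|\langle\tau\rangle^bg(\tau,\xi)\|_{L^p_\tau}\big\|_B,\qquad b>1/p'.$$

For $p=q$ this norm controls $\|g\|_{L^1(\mathbb R;B)}$, by Hölder's inequality. So in (A) and (B) our uniqueness class contains that of [1].

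In (C) the auxiliary classes differ, but in all three cases our solutions also belong to Adams's spaces. By Minkowski's inequality, the norm above is at most $\|\langle\tau\rangle^bg\|_{L^p(\mathbb R;B)}$. For $1/p'<b<\min(1,1/p'+\delta)$, estimate (6) with $T=1$ and Young's inequality give

$$\|\langle\tau\rangle^bG\|_{L^p(\mathbb R;B)}\lesssim\Big(1+\big\|\langle\lambda+\sigma\rangle^{b-1}\langle\lambda\rangle^{-\delta}\big\|_{\ell^p_\lambda}\Big)\prod_k\|f_k\|_B\lesssim\prod_k\|f_k\|_B,$$

uniformly in $\sigma$. By superposition, $\mathcal P$ maps $A_T$ into the time-restricted Bourgain space. The constant profile $\hat u_0$ lies there too, and hence so does the solution.

**One interaction is not covered in [1].** Case (2) of the proof of Proposition 5.2 in the arXiv version of [1], on which (B) depends, asserts that an odd number of comparable input frequencies cannot produce a small output. They can: $N-N+N-2N+N=0$. The second alternative in (10) covers this interaction.
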